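\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}

\begin{document}
\title[The Riemann hypothesis for twisted zeta functions]{The Riemann hypothesis for twisted characteristic $p$ zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Goss's Riemann hypothesis, at every exponent, for generically twisted zeta functions of a curve with a rational point at infinity, ordinary or not. Over a prime field we deduce, on every such curve, that it holds at every exponent for $100\%$ of the characters of prime conductor.
\end{abstract}

\maketitle
\tableofcontents

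\section{Introduction}

Let $q=p^f$ and $A=\F_q[\theta]$. For $y\in\mathbb Z_p$, the Carlitz--Goss zeta function gives the entire function
$$\sum_{a\in A\text{ monic}}\Big(\frac{a}{\theta^{\deg a}}\Big)^{y}\,T^{\deg a}.$$
Its zeros are simple and have distinct absolute values, so they lie on the ``real line'' $\F_q((1/\theta))$. This is due to D.~Wan and J.~Diaz-Vargas for $q=p$ (\cite{WAN}, \cite{DV}), and to J.~Sheats in general (\cite{SHE}). D.~Goss conjectured the same behaviour, up to finitely many zeros, for the characteristic $p$ $L$-series of any curve (\cite{GOS2}, Conjectures 4, 5 and 7). This is his generalized Riemann hypothesis. It has to be modified when the place $\infty$ has degree greater than one (\cite{GOS3}), and we assume throughout that $\infty$ is rational.

The strongest result so far is that of J.~Kramer-Miller and J.~Upton (\cite{KMU}), who treat the trivial character on ordinary curves, with $\infty$ of any degree. The earlier results on non-ordinary curves concern rings of class number one and partial zeta functions (\cite{THA}, \cite{BOC}, \cite{QIU}). We know of no earlier result for general families of ramified characters.

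B.~Angl\`es, T.~Ngo Dac and F.~Tavares Ribeiro (\cite{ANT}), extending a construction of F.~Pellarin (\cite{PEL}), attached to any curve twisted zeta functions such as
$$Z(\chi;T,y)=\sum_{I\subset A}\chi(I)\langle I\rangle^yT^{\deg I},\qquad \chi(I)=\psi(I)\rho_1([I])\cdots\rho_s([I]),$$
and proved that they are entire. When the $\rho_\nu$ are specialized to points over $\Fb_q$, these become the $L$-series of Dirichlet characters. In this article we locate their zeros. The results below hold for all $y\in\mathbb Z_p$ at once and give the whole Newton polygon. The first three need no ordinarity assumption on the curve.

\smallskip
\noindent 1) \emph{For every curve over $\F_p$, the Riemann hypothesis holds at every exponent for $100\%$ of the characters of prime conductor} (Theorem \ref{density}).

\noindent 2) For every $q$, it holds at every exponent when the $\rho_\nu$ are independent variables, under mild conditions which can be met on every curve (Theorem \ref{generic}). For $q\geq5$ it suffices that $s\geq\max(g,1)$, where $g$ is the genus.

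\noindent 3) For every $q$ and suitable fixed $j$, it holds at every exponent for the $j$-th power of the Teichm\"uller character modulo $\mathfrak p$, for all but finitely many primes $\mathfrak p$ (Corollary \ref{fixedj}). For $\F_q[\theta]$ every $j\geq1$ is allowed.

\noindent 4) For every $q$, it holds at every exponent for all characters of an ordinary abelian cover of degree prime to $p$, unramified at $\infty$ (Corollary \ref{covers}). The trivial cover gives the theorem of \cite{KMU} for rational $\infty$.

\smallskip
We do not prove the full conjecture. The trivial character on a non-ordinary curve is not covered, and 1) is proved only over prime fields.

The idea is as follows. Sheats' theorem controls the sum over each ideal class, and the difficulty lies in the cancellation between classes. We show that finitely many ``Hasse invariants'', independent of $y$, govern this cancellation (sections \ref{Key} and \ref{Leading}). After a generic twist the classes become linearly independent, so these invariants are non-zero (section \ref{Generic}). To obtain 1) we must count their zeros. Their degree is slightly too large for a direct count, but a run of digits in $\{0,p-1\}$ forces almost all the zeros onto primes of smaller degree (section \ref{Prime}).

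That generic twisting restores ordinarity is a principle going back to M.~Raynaud and I.~Bouw (\cite{RAY}, \cite{BOU}). Passing from several variables to almost all characters of a given type comes from \cite{APT}. For $\F_q[\theta]$, the degree of the twisted special polynomials is found in \cite{PER}, and zeros in the twisting variable are studied in \cite{LH}.

\section{Notation and preliminaries}\label{Notation}

Let $K$ be a global function field of genus $g$ with constant field $\F_q$, let $\infty$ be a place of degree one, and let $A$ be the ring of functions regular away from $\infty$. Write $K_\infty=\F_q((\pi))$, with valuation $v(\pi)=1$. An element is \emph{monic} if its leading coefficient in $\pi$ is $1$. We put
$$h=|\Pic(A)|,\qquad \sigma=\dim_{\F_p}\Pic(A)/p\Pic(A)\leq g,\qquad\varpi=\pi^{1/p^e},$$
where $p^e$ is the $p$-part of $h$. If $I^h=aA$ with $a$ monic, set
$$\langle I\rangle=(a\pi^{\deg a})^{1/h}\in1+\varpi\F_q[[\varpi]],\qquad[I]=\pi^{-\deg I}\langle I\rangle.$$
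Then $[\,.\,]$ is multiplicative, and $[aA]=a$ for monic $a$. The field $V\subset\F_q((\varpi))$ generated over $K$ by the $[I]$ has degree at most $h$ and constant field $\F_q$. Let $O_V$ be the integral closure of $A$ in $V$. We have $[I]O_V=IO_V$.

A \emph{type} is a family $\kappa=(p^{k_1},\dots,p^{k_s})$ of powers of $p$, possibly empty. Let $\F$ be a field containing $\Fb_q$. A \emph{twist} of type $\kappa$ is a family of ring homomorphisms $\rho_\nu:O_V\to\F$ with $\rho_\nu(x)=x^{p^{k_\nu}}$ for $x\in\F_q$. Equivalently, it is an $\Fb_q$-algebra homomorphism $\rho:R\to\F$, where
$$R=\bigotimes_{\nu=1}^s\big(O_V\otimes_{\F_q,\,x\mapsto x^{p^{k_\nu}}}\Fb_q\big)\qquad\text{(tensor product over $\Fb_q$)}.$$
The ring $R$ is a domain. The twist is \emph{generic} if $\rho$ is injective, that is, if $\rho_1(\theta),\dots,\rho_s(\theta)$ are algebraically independent for a non-constant $\theta\in A$.

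Fix a character $\psi:\Pic(A)\to\Fb_q^\times$. For non-zero ideals $I\subset A$, put $\chi(I)=\psi(I)\prod_\nu\rho_\nu([I])$, and define
$$Z(\chi;T,y)=\sum_{d\geq0}a_d(y)T^d,\qquad a_d(y)=\sum_{\deg I=d}\chi(I)\langle I\rangle^y\in\F[[\varpi]].$$
In Goss's coordinates this is the value at $(1/T,-y)$. We say that $\chi$ \emph{satisfies the Riemann hypothesis at $y$} if the zeros of $Z(\chi;T,y)$ with $|T|>1$ are simple and have pairwise distinct absolute values. These zeros then lie in any complete field containing the coefficients, and there are only finitely many other zeros. This implies the three conjectures of Goss quoted above for $\chi$ and $y$.

For each class $c\in\Pic(A)$, choose an ideal $J_c$ with $J_c^{-1}\in c$. Let $\delta_0(c)<\delta_1(c)<\cdots$ be the degrees of the integral ideals in $c$. Choose monic $b^c_i\in J_c$ with $\deg(b_i^cJ_c^{-1})=\delta_i(c)$. These form an $\F_q$-basis of $J_c$. Put
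$$B_i^c=b_i^c/[J_c]\in O_V.$$
Then $B_i^c$ is monic, of valuation $-\delta_i(c)$. By the Riemann--Roch theorem,
\begin{equation}\label{RR}
\delta_i(c)\leq g+i,\quad\text{with equality for }i\geq g.
\end{equation}
Equality for one $i$ implies equality for all larger $i$. The integral ideals $I\in c$ of degree $\delta_m(c)$ correspond bijectively to the $x\in\F_q^m$, through
\begin{equation}\label{param}
[I]=B^c_m+x_1B^c_{m-1}+\dots+x_mB^c_0.
\end{equation}
We call $c$ \emph{regular} if $\delta_0(c)=g$. A regular class exists if and only if $K$ has a non-special divisor of degree $g-1$. This holds if $g=0$, if $g=1$ and $h>1$, and if $g\geq2$ and $q\geq4$ (\cite{BL}). In particular it always holds for $q\geq5$.

\section{A Key Lemma}\label{Key}

Let $y=\sum y_kp^k\in\mathbb Z_p$, with $0\leq y_k<p$. The \emph{atoms} of $y$ are the $p^k$, each repeated $y_k$ times. For a finite family $S$ of powers of $p$ and $b\in\mathbb Z/f\mathbb Z$, put
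$$\lambda_b(S)=\frac1{q-1}\sum_{p^k\in S}p^{\overline{k+b}},\qquad\lambda(S)=\min_b\lambda_b(S),$$
where the bar denotes the remainder modulo $f$. A \emph{block} is a non-empty finite family whose sum is divisible by $q-1$. For a block, every $\lambda_b$ is a positive integer. We use the following known results (\cite{SHE}, Theorem 1.2; \cite{BOC}, Theorem 1.2).

\begin{theorem}[Sheats, B\"ockle]\label{sheats}${}$

\noindent 1) A family $S$ contains $m$ disjoint blocks if and only if $\lambda(S)\geq m$.

\noindent 2) Let $n\in\mathbb N$. Consider the decompositions $n=X_0+\dots+X_m$, without carry in base $p$, in which $X_0\geq0$ and $X_1,\dots,X_m$ are positive multiples of $q-1$. If there are any, exactly one minimizes $\sum iX_i$. It is the one for which $(X_0,\dots,X_m)$ is lexicographically largest.
\end{theorem}

Part 1) is usually stated for the atoms of an integer. The general case follows on multiplying the members of $S$ by suitable powers of $q$.

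Fix a type $\kappa$, whose members we call \emph{marks}, and put
$$N=\lfloor\lambda(\kappa)\rfloor.$$
The type is \emph{balanced} if $\lambda_b(\kappa)=N$ for all $b$. For instance, this holds if each residue modulo $f$ occurs $N(p-1)$ times among the $k_\nu$.

Let $y\in\mathbb Z_p$. A \emph{configuration} of length $m$ is a distribution of the marks and of the atoms of $y$ into boxes numbered $0,\dots,m$, such that each of the boxes $1,\dots,m$ is a block. Marks are labelled, while equal atoms are not distinguished. We write it $(\varphi,X)$, where $\varphi(\nu)$ is the box of the $\nu$-th mark and $X_i$ is the sum of the atoms in box $i$. Its \emph{weight} is $w(X)=\sum iX_i$.

Let $U_j$ be the union of the boxes numbered above $m-j$, and let $|U|$ denote the sum of the atoms in $U$, marks being ignored. Then
$$w(X)=|U_1|+\dots+|U_m|.$$
Conversely, any chain of blocks $U_1\subsetneq\dots\subsetneq U_m$ defines a configuration. Let $\mu_m=\mu_m(\kappa,y)$ be the least weight in length $m$, with $\mu_m=+\infty$ if there is no configuration. Configurations of weight $\mu_m$ are called \emph{minimal}.

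\begin{lemma}\label{key}${}$

\noindent 1) We have $\mu_m=0$ for $m\leq N$. For $m>N$, the integers $\alpha_m=\mu_m-\mu_{m-1}$ are positive and strictly increasing, as long as $\mu_m$ is finite.

\noindent 2) Suppose that $\mu_m$ is finite. Every minimal configuration satisfies $m-\varphi(\nu)<s$ for all $\nu$. For at least one $\varphi$, there is exactly one $X$ such that $(\varphi,X)$ is minimal.

\noindent 3) Suppose that $q=p$ or that $\kappa$ is balanced. Let $m=N+n$, with $n\geq0$ and $\mu_m$ finite. Then all minimal configurations have the same $X$, and for $i\geq1$ we have $X_i\neq0$ if and only if $i\leq n$. The maps $\varphi$ which occur are exactly the $\varphi_0+n$, where $\varphi_0$ is a configuration of length $N$ for the exponent $0$. If $\kappa$ is balanced, then $\mu_{N+n}(\kappa,y)=\mu_n(\emptyset,y)$.
\end{lemma}

\begin{proof}
By Theorem \ref{sheats}, $\mu_m=0$ if and only if $m\leq N$.

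\smallskip
\emph{Parts 1) and 3) for $q=p$.} A block is then a family whose cardinality is a positive multiple of $p-1$. Let $M_j$ be the sum of the $j(p-1)-s$ smallest atoms, with $M_j=0$ for $j\leq N$. Since $U_j$ has at least $j(p-1)$ members, $|U_j|\geq M_j$.

For $j>N$, equality forces $U_j$ to consist of all the marks and of these atoms. For $j\leq N$, it forces $U_j$ to consist of marks. All these equalities can hold together. This proves 3), and 1) follows because $\alpha_m=M_m$.

We record one more consequence. If $s=N(p-1)$ and a mark lies in box $m-D$ with $D\geq N$, then each of $U_N,\dots,U_D$ needs an extra atom. Hence
\begin{equation}\label{penalty}
w(X)\geq\mu_m+D-N+1.
\end{equation}

\smallskip
\emph{Part 1) for $f\geq2$.} Let $m>N$ and take a minimal configuration of length $m+1$. Let $S=U_{m+1}$, and let $p^k$ be the largest atom in $S$. Dropping $S$ from the chain gives $\alpha_{m+1}\geq|S|\geq p^k$.

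We construct blocks $S=S_{m+1}\supsetneq\dots\supsetneq S_1$ such that $\lambda(S_j)\geq j$ and all atoms of $S_j$ are less than $p^{k+1}q^{j-m-1}$. Given $S_{j+1}$, remove the atoms which violate the bound for $S_j$. They occupy at most $f$ consecutive positions, so they contribute at most $1$ to each $\lambda_b$. The remaining family therefore contains $j$ disjoint blocks, and we let $S_j$ be their union. If nothing was removed, we use $j$ out of $j+1$ disjoint blocks, so that the inclusion is strict.

The chain $S_1\subsetneq\dots\subsetneq S_m$ now gives
$$\alpha_m\leq\mu_m\leq\sum_{j=1}^m|S_j|<\frac{p^{k+1}}{q-1}<p^k\leq\alpha_{m+1}.$$

\smallskip
\emph{Part 2).} Suppose that some box $i>\varphi(\nu)$ contains no mark. Give each atom $p^k$ of this box the value $p^{\overline{k-k_\nu}}$. The total value is a positive multiple of $q-1$. If no value equals $1$, the total is also divisible by $p$, hence at least $q$. Adding the values in decreasing order, we then reach exactly $q$.

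In either case box $i$ contains a non-empty family of atoms whose sum is congruent to $p^{k_\nu}$ modulo $q-1$. Exchanging this family with the $\nu$-th mark gives a configuration of smaller weight. So in a minimal configuration every box above $\varphi(\nu)$ contains a mark, and $m-\varphi(\nu)<s$.

For the second assertion we may assume $m\geq1$. We may also truncate $y$ to a non-negative integer, since minimal configurations leave all large atoms in box $0$. Choose distinct integers $n_\nu\in p^{k_\nu}q^{\mathbb N}$, and a power $Q$ of $q$ with $Q>m\sum n_\nu$. Configurations correspond bijectively to the decompositions of $\sum n_\nu+Qy$ in Theorem \ref{sheats}, and the quantity minimized there becomes
\begin{equation}\label{sharp}
Qw(X)+\sum_\nu\varphi(\nu)n_\nu.
\end{equation}
Its unique minimizer is a minimal configuration, and its $\varphi$ has the required property.

\smallskip
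\emph{Part 3) for balanced $\kappa$.} If $N=0$ there are no marks, and Theorem \ref{sheats} applies. Let $N\geq1$, so that $\kappa$ is a block. We first show that the minimizer of \eqref{sharp} satisfies $\kappa\subset U_j$ for $j=m,\dots,N$, by descending induction.

Let $S$ be the family of atoms in $U_j$. Then $\lambda(S)\geq j-N$, so $S$ contains a union $S'$ of $j-N$ disjoint blocks. If $S'\neq S$, we could replace $U_j$ by the block $\kappa\cup S'$ and choose the smaller members of the chain inside it. This would give a lexicographically larger decomposition, which is impossible.

Thus $S'=S$ for every choice of $S'$. So the $\lambda_b(S)$ are integers, and $S$ does not contain $j-N+1$ disjoint blocks. Hence $\lambda_b(S)=j-N$ for some $b$. For this $b$ we get $\lambda_b(U_j\cap\kappa)\geq N=\lambda_b(\kappa)$, and therefore $\kappa\subset U_j$.

Now fix $\nu$ and take $n_\nu>m\sum_{\nu'\neq\nu}n_{\nu'}$. The minimizer of \eqref{sharp} then has the least $\varphi(\nu)$ among all minimal configurations. So every minimal configuration has $\varphi(\nu)>n$ for all $\nu$.

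Its boxes $1,\dots,n$ therefore contain only atoms, and $w(X)\geq\mu_n(\emptyset,y)$. Equality holds exactly when these boxes form the minimal configuration for the empty type and the other $N$ boxes contain only marks. Such configurations exist, because $\kappa$ is a union of $N$ disjoint blocks. Finally, $N$ disjoint blocks of marks necessarily exhaust $\kappa$, which gives the description of $\varphi$.
\end{proof}

\section{Zeros of twisted zeta functions}

\subsection{Hasse invariants}\label{Leading}

Let $m\geq N$ with $\mu_m$ finite. We define
$$H_{m,y}=(-1)^m\sum_c\psi(c)\sum_{(\varphi,X)}\binom yX\,B^c_{m-\varphi(1)}\otimes\dots\otimes B^c_{m-\varphi(s)}\in R.$$
Here $c$ runs over the classes with $\delta_m(c)=g+m$. The pair $(\varphi,X)$ runs over the minimal configurations such that $\delta_{m-i}(c)=g+m-i$ whenever $X_i\neq0$. The multinomial coefficient $\binom yX$ is non-zero modulo $p$, by Lucas's theorem.

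Let $\mathcal H$ be the set of all the $H_{m,y}$, as $m$ and $y$ vary. By Lemma \ref{key}, 2), they are $\F_p$-linear combinations of finitely many fixed elements. Hence \emph{$\mathcal H$ is finite}.

\begin{proposition}\label{lead}
Let $m\geq N$. If $\mu_m=+\infty$, then $a_{g+m}(y)=0$. Otherwise
$$a_{g+m}(y)=\rho(H_{m,y})\,\pi^{\mu_m}+\text{terms of larger valuation}.$$
If $q=p$ or $\kappa$ is balanced, then $H_{m,y}\in\F_p^\times H_{N,0}$.
\end{proposition}

\begin{proof}
Let $d=\delta_m(c)$. Substitute \eqref{param} in $\chi(I)\langle I\rangle^y$ and expand. The sum of $x^k$ over $x\in\F_q$ is $-1$ if $k$ is a positive multiple of $q-1$, and $0$ otherwise. With Lucas's theorem this gives
\begin{multline}\label{expand}
\sum_{I\in c,\ \deg I=d}\chi(I)\langle I\rangle^y\\
=(-1)^m\psi(c)\sum_{(\varphi,X)}\binom yX\prod_{\nu=1}^s\rho_\nu(B^c_{m-\varphi(\nu)})\prod_{i=0}^m(\pi^dB^c_{m-i})^{X_i},
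\end{multline}
where the sum runs over all configurations of length $m$. The last product is monic, of valuation
$$\sum_{i\geq1}\big(\delta_m(c)-\delta_{m-i}(c)\big)X_i\geq w(X).$$

Now take $d=g+m$. By \eqref{RR}, a class containing integral ideals of degree $d$ has $d=\delta_{m'}(c)$ with $m'\geq m$. If $m'>m$, its contribution is zero or has valuation at least $\mu_{m'}>\mu_m$, by Lemma \ref{key}, 1). If $m'=m$, the terms that can have valuation $\mu_m$ are exactly those in the definition of $H_{m,y}$. This proves the first two assertions.

In the situation of Lemma \ref{key}, 3), the conditions on $c$ reduce to $\delta_N(c)=g+N$, and $m-\varphi(\nu)=N-\varphi_0(\nu)$. Thus $H_{m,y}=(-1)^{m-N}\binom yXH_{N,0}$.
\end{proof}

In particular, $L(\chi,T)=Z(\chi;T,0)$ is a polynomial of degree at most $g+N$, and its coefficient of $T^{g+N}$ is $\rho(H_{N,0})$. We call $\chi$ \emph{ordinary} if this coefficient is non-zero.

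\begin{theorem}\label{criterion}
Suppose that $\rho(H)\neq0$ for all $H\in\mathcal H$. If $q=p$ or $\kappa$ is balanced, this just says that $\chi$ is ordinary. Then for every $y\in\mathbb Z_p$, the Newton polygon of $Z(\chi;T,y)$ has the slope $0$ with multiplicity $g+N$, followed by the slopes
$$\alpha_{N+1}<\alpha_{N+2}<\cdots,$$
each with multiplicity one. In particular, $\chi$ satisfies the Riemann hypothesis at every $y$.
\end{theorem}

\begin{proof}
We have $a_0(y)=1$ and $v(a_d(y))\geq0$ for all $d$. By Proposition \ref{lead}, $v(a_{g+m}(y))=\mu_m$ for $m\geq N$. Apply Lemma \ref{key}, 1).
\end{proof}

\subsection{The generic case}\label{Generic}

\begin{lemma}\label{separate}
If $s\geq\max(\sigma,1)$, the elements $B^c_{i_1}\otimes\dots\otimes B^c_{i_s}$ of $R$, for $c\in\Pic(A)$ and $i_1,\dots,i_s\geq0$, are linearly independent over $\Fb_q$.
\end{lemma}

\begin{proof}
Let $\mathcal K\subset\operatorname{Frac}R$ be generated over $\Fb_q$ by the $s$ copies of $K$. For $x\in V$ write $x^\otimes=x\otimes\dots\otimes x$, and put $u_c=[J_c]^\otimes$. For a fixed $c$, our elements are $u_c^{-1}$ times $\Fb_q$-independent elements of $\mathcal K$. So it suffices to show that the $u_c$ are independent over $\mathcal K$.

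Since $u_cu_{c'}\in\mathcal K^\times u_{cc'}$, their span is the field that they generate. We must show that its degree is $h$.

Let $c$ have order $n$ prime to $p$, and write $J_c^n=aA$ with $a$ monic. Then $u_c^n=a^\otimes$. View $\mathcal K$ as a constant field extension of the first copy of $K$. If $u_c\in\mathcal K$, the divisor $J_c-(\deg J_c)\infty$ becomes principal in $\mathcal K$. It is then principal in $K$, and $c=1$. By Kummer theory, the classes of order prime to $p$ generate a separable extension of degree $h/p^e$.

Write the $p$-part of $\Pic(A)$ as a direct product of cyclic groups generated by $c_1,\dots,c_\sigma$, of orders $p^{e_i}$. Let $J_{c_i}^{p^{e_i}}=a_iA$ with $a_i$ monic, and put $\omega_i=da_i/a_i$. If $\sum n_i\omega_i=0$ with $n_i\in\mathbb Z$, then $\prod a_i^{n_i}$ is a $p$-th power. Hence $\prod c_i^{n_ip^{e_i-1}}=1$, and $p$ divides every $n_i$. So the $\omega_i$ are independent over $\F_p$. Being fixed by the Cartier operator, which is semilinear, they are also independent over $\Fb_q$.

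The logarithmic differential of $a_i^\otimes$ is the sum of the $s$ copies of $\omega_i$. Consider the $\sigma\times s$ matrix of these copies, written in separating variables. Its minor on the first $\sigma$ columns is a signed sum of linearly independent tensors, so it is non-zero.

Therefore $a_1^\otimes,\dots,a_\sigma^\otimes$ are $p$-independent in $\mathcal K$, and their roots $u_{c_i}$ generate a purely inseparable extension of degree $\prod p^{e_i}=p^e$. The two degrees are coprime, so the compositum has degree $h$.
\end{proof}

\begin{theorem}\label{generic}
Let $s\geq\max(\sigma,1)$, and assume one of the following:

i) there is a regular class (for example, $q\geq5$);

ii) $N\geq g$, and either $q=p$ or $\kappa$ is balanced.

\noindent Then the product $H$ of the elements of $\mathcal H$ is non-zero. The conclusion of Theorem \ref{criterion} holds for every twist with $\rho(H)\neq0$, and in particular for every generic twist.
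\end{theorem}

\begin{proof}
Given $m$ and $y$, take $\varphi$ and $X$ as in the second assertion of Lemma \ref{key}, 2). In case i) let $c$ be regular. In case ii) let $c$ be any class; then $\delta_N(c)=g+N$ by \eqref{RR}, and Lemma \ref{key}, 3) applies.

In both cases the tensor $\bigotimes_\nu B^c_{m-\varphi(\nu)}$ occurs in $H_{m,y}$ with the coefficient $\pm\psi(c)\binom yX\neq0$. By Lemma \ref{separate}, $H_{m,y}\neq0$. We conclude because $\mathcal H$ is finite and $R$ is a domain.
\end{proof}

We always have $s\geq N$. So the theorem applies on every curve to any balanced type with $N\geq\max(g,1)$.

\subsection{Teichm\"uller characters}

A \emph{point} is an $\F_q$-algebra homomorphism $\xi:O_V\to\Fb_q$. It lies above a prime $\mathfrak p$ of $A$, and $\omega_\xi(I)=\xi([I])$ is a Teichm\"uller character modulo $\mathfrak p$.

Let $j\geq1$, let $\kappa$ be the family of atoms of $j$, and write $N(j)$ for the corresponding $N$. The maps $b\mapsto b^{p^{k_\nu}}$ define a homomorphism
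$$\iota_j:R\to O_V\otimes_{\F_q}\Fb_q\subset\Fb_q((\varpi)),$$
and the twist $\xi\circ\iota_j$ gives the character $\psi\omega_\xi^j$. We put
$$F_j=\iota_j(H_{N(j),0})=\sum_{\deg I=g+N(j)}\psi(I)[I]^j.$$
Thus $\psi\omega_\xi^j$ is ordinary if and only if $\xi(F_j)\neq0$.

\begin{corollary}\label{fixedj}${}$

\noindent 1) There is an integer $j_0$, of balanced type with $N(j_0)=\max(g,1)$, such that $F_{j_0}\neq0$ for every $\psi$.

\noindent 2) Let $j=j_0$. Alternatively, if $\sigma\leq1$ and there is a regular class, let $j$ be any positive integer prime to $h$. Then for all but finitely many points $\xi$, the character $\psi\omega_\xi^j$ satisfies the Riemann hypothesis at every $y$.
\end{corollary}

\begin{proof}
1) Fix a balanced type with $N=\max(g,1)$. Let $t_1,\dots,t_s\in R$ be the copies of a non-constant $\theta\in A$. The ring $R$ is integral over $\Fb_q[t_1,\dots,t_s]$. By Theorem \ref{generic}, the product of the $H_{N,0}$ over all $\psi$ therefore divides a non-zero polynomial $G(t_1,\dots,t_s)$.

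Adding multiples of $f$ to the $k_\nu$ changes neither $R$ nor $H_{N,0}$. If the $k_\nu$ increase fast enough, then $G(\theta^{p^{k_1}},\dots,\theta^{p^{k_s}})\neq0$. Take $j_0=\sum p^{k_\nu}$.

2) A non-zero element of $O_V\otimes\Fb_q$ vanishes at finitely many points. By Theorem \ref{criterion}, it suffices to show that $\iota_j(H_{m,y})\neq0$. For $j_0$ this follows from 1) and Proposition \ref{lead}.

In the other case, the contribution of a class $c$ lies in the line $K\Fb_q\cdot[J_c]^{-j}$. Since $c\mapsto c^j$ is bijective, these lines are independent, by the proof of Lemma \ref{separate} with $s=1$. It remains to see that a regular class $c$ has a non-zero contribution.

Group its terms according to $X$ and to the integers $P_i=\sum_{\varphi(\nu)=i}p^{k_\nu}$. Each group contributes
$$\pm\psi(c)\binom yX\binom jP\prod_i(B^c_{m-i})^{P_i},$$
which has valuation $\sum iP_i-j(g+m)$. Truncate $y$, and apply Theorem \ref{sheats} to $j+Qy$, with $Q$ a large power of $q$. It shows that exactly one group has the least valuation.
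\end{proof}

\section{Characters of prime conductor}\label{Prime}

In this section $q=p$. Then $N(j)=\lfloor\ell(j)/(p-1)\rfloor$, where $\ell(j)$ is the sum of the digits of $j$.

For a prime $\mathfrak p$ of degree $d$, let $\mathcal X(\mathfrak p)$ be the group of $\Fb_p^\times$-valued characters of the ideals prime to $\mathfrak p$ which are trivial on $aA$ for all monic $a\equiv1\pmod{\mathfrak p}$. Choose a point $\xi$ above $\mathfrak p$. Restricting to principal ideals, we see that each element of $\mathcal X(\mathfrak p)$ is uniquely of the form $\psi\omega_\xi^j$ with $0\leq j<p^d-1$.

\begin{theorem}\label{density}
Let $K/\F_p$ be any global function field with a rational place $\infty$, and let $\beta=\log2/\log p$. Among the pairs $(\mathfrak p,\chi)$ with $\deg\mathfrak p=d$ and $\chi\in\mathcal X(\mathfrak p)$, all but a proportion
$$O_A\big(d^{-\beta}(\log d)^4\big)$$
are such that $\chi$ is ordinary, and hence satisfies the Riemann hypothesis at every $y\in\mathbb Z_p$.
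\end{theorem}

We need two lemmas. The first ensures that $F_j\neq0$.

\begin{lemma}\label{nonzero}
There is an integer $k$, with $p^k>j_0$, such that $F_j\neq0$ for every $\psi$ and every positive $j\equiv j_0\pmod{p^k}$.
\end{lemma}

\begin{proof}
Write $j=j_0+p^ky$, with $p^k>j_0$ and $y\in\mathbb N$. Let $\kappa$ be the type of $j_0$, and put
$$N_0=N(j_0),\qquad m=N(j),\qquad d=g+m,\qquad C=j_0(g+N_0).$$
Then $\mu_m=\mu_m(\kappa,y)$ is finite, and $\delta_i(c)=g+i$ for all $c$ and all $i\geq N_0$. Expanding $[I]^{j_0}\langle I\rangle^{p^ky}$ as in \eqref{expand}, we obtain in $\Fb_p((\varpi))$
$$\pi^{dp^ky}F_j=(-1)^m\sum_c\psi(c)\sum_{(\varphi,X)}\binom yX\prod_\nu(B^c_{m-\varphi(\nu)})^{p^{k_\nu}}\prod_i(\pi^dB^c_{m-i})^{p^kX_i}.$$

For a minimal configuration, the first product has valuation at least $-C$, and the second is $\pi^{p^k\mu_m}(1+O(\varpi^{p^k}))$. As in Proposition \ref{lead}, these terms add up to
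$$\pi^{p^k\mu_m}\big(\varepsilon F_{j_0}+O(\pi^{p^{k-e}-C})\big),\qquad\varepsilon\in\F_p^\times.$$

For any other configuration, let $D$ be the maximum of $N_0$ and the $m-\varphi(\nu)$. Then $w(X)\geq\mu_m+D-N_0+1$: this is non-minimality if $D=N_0$, and \eqref{penalty} otherwise. So the corresponding term has valuation at least
$$p^k(\mu_m+D-N_0+1)-j_0(g+D)\geq p^k\mu_m+p^k-C.$$
It suffices to take $k$ with $p^{k-e}>C+v(F_{j_0})$ for all $\psi$.
\end{proof}

Let $V'$ be obtained from $V$ by adjoining the values of all the $\psi$. Let $r=[V':K]$, and let $\Nm$ be the norm from $V'$ to $K$. The next lemma is in the spirit of the product formula of R.~Pink and D.~Thakur for leading coefficients (\cite{THA2}).

\begin{lemma}\label{count}
Let $j=j'+j''<p^d$, where $j'=(p-1)(p^{i_1}+\dots+p^{i_L})$ with distinct $i_u$, and $0\leq j''<p^{i_u}$ for all $u$. If $F_j\neq0$, the number of primes of degree $d$ dividing $\Nm F_j\in A$ is at most
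$$\frac rd\big((g+N(j))j''+(L+6g)j'\big).$$
\end{lemma}

\begin{proof}
Put $N=N(j)$, and let $p^{l_1},\dots,p^{l_t}$ be the atoms of $j''$. Let $\mathfrak L_n$ be the product of the primes of $A$ whose degree divides $n$. We claim that $F_j$ is divisible by
$$\mathfrak D=\prod_{u=1}^L\prod_{\nu=1}^t\mathfrak L_{i_u-l_\nu}^{\,p^{l_\nu}}.$$

The contribution of a class $c$ to $F_j$ is $\psi(c)[J_c]^{-j}\sum_{a\in W}a^j$. By \eqref{RR} and \eqref{param}, the set $W\subset J_c$ is empty or is an affine $\F_p$-space of dimension at least $N$. Over the regular domain $A^{\otimes(L+t)}$, consider the invertible module $M=(J_c^{p-1})^{\otimes L}\otimes J_c^{\otimes t}$ and its element
$$\Sigma=\sum_{a\in W}(a^{p-1})^{\otimes L}\otimes a^{\otimes t}.$$
Let $\Delta_{u,\nu}$ be the ideal of the diagonal in the factors $u$ and $L+\nu$. These ideals are distinct primes of height one.

Modulo $\Delta_{u,\nu}$, the factors $a^{p-1}$ and $a$ merge into $a^p$, which is $\F_p$-linear in $a$. So $\Sigma$ becomes the sum over $W$ of a product of $\ell(j)-(p-1)<N(p-1)$ affine linear functions. Such a sum vanishes, since each monomial has degree less than $p-1$ in some coordinate (\cite{GOS}, Lemma 8.8.1; \cite{ANT}, Lemma 3.1). Hence
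$$\Sigma\in\Big(\prod_{u,\nu}\Delta_{u,\nu}\Big)M.$$

Apply the homomorphism which raises the factor $u$ to the power $p^{i_u}$, raises the factor $L+\nu$ to the power $p^{l_\nu}$, and multiplies the results. It sends $\Sigma$ to $\sum a^j$ and $M$ into $J_c^j$. It sends the generators $x\otimes1-1\otimes x$ of $\Delta_{u,\nu}$ to
$$(x^{p^{i_u-l_\nu}}-x)^{p^{l_\nu}}\in\mathfrak L_{i_u-l_\nu}^{\,p^{l_\nu}}.$$
This proves the claim.

By Weil's bound, $\deg\mathfrak L_n\geq p^n-2gp^{n/2}$. Moreover
$$t\geq(N-L)(p-1),\qquad\sum_\nu p^{l_\nu/2}\leq\frac{p-1}{\sqrt p-1}\,p^{i_u/2}.$$
As $2/(\sqrt p-1)<5$, we get $\deg\mathfrak D\geq(N-L-5g)j'$.

All conjugates of $[I]$ have valuation $-\deg I$, so $\deg\Nm F_j\leq r(g+N)j$. The integral ideal $\mathfrak D^{-r}\Nm F_j$ therefore has degree at most $r((g+N)j''+(L+6g)j')$. The primes dividing $\mathfrak D$ have degree less than $d$, and the lemma follows.
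\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $d$ be large, and view $j$ as a word of $d$ digits. Rotating the word amounts to composing $\xi$ with a power of Frobenius, and does not change $N(j)$. So if $\psi\omega_\xi^j$ is not ordinary, then $\mathfrak p$ divides $\Nm F_{j^*}$ for every rotation $j^*$ of $j$. (Rotation is used in a similar way for Bernoulli--Carlitz numbers in \cite{LH}.)

Take $k$ from Lemma \ref{nonzero}, and put
$$L_1=\Big\lfloor\log_p\frac{d^\beta}{(\log d)^3}\Big\rfloor,\qquad L_2=\lceil\log_pd\rceil.$$
Call a window of $L_2+L_1+k$ consecutive digits \emph{good} if, read upwards, it consists of $L_2$ digits in $\{0,p-1\}$, then $L_1$ zeros, then the first $k$ digits of $j_0$. In a random word, a given window is good with probability
$$(2/p)^{L_2}p^{-L_1-k}\gg(\log d)^3/d.$$
There are $\gg d/\log d$ disjoint windows. So the proportion of words without a good window is at most $\exp(-c(\log d)^2)$ for some $c>0$, which is negligible.

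Fix $\psi$ and a word $j$ with a good window. Rotate it so that the digits of $j_0$ come first. The resulting $j^*$ is congruent to $j_0$ modulo $p^k$, so $F_{j^*}\neq0$ by Lemma \ref{nonzero}. Its top $L_1$ digits vanish, and the $L_2$ digits below them lie in $\{0,p-1\}$. Thus $j^*=j'+j''$ as in Lemma \ref{count}, with
$$L\leq L_2,\qquad j'<p^{d-L_1},\qquad j''<p^{d-L_1}/d,\qquad N(j^*)\leq d.$$
The number of $\mathfrak p$ of degree $d$ for which $\psi\omega_\xi^j$ is not ordinary is therefore
$$\ll\frac{p^d}d\,p^{-L_1}\log d\ll\frac{p^d}d\cdot\frac{(\log d)^4}{d^\beta}.$$
There are asymptotically $p^d/d$ primes of degree $d$. We sum over $\psi$ and $j$, and apply Theorem \ref{criterion}.
\end{proof}

\section{Examples}

\subsection{The case $A=\F_q[\theta]$}

Here $h=1$ and the trivial class is regular. Let $t_1,\dots,t_s$ be indeterminates. By Theorem \ref{generic}, for every $y\in\mathbb Z_p$ the twisted Carlitz--Goss zeta function
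$$\sum_{a\text{ monic}}a(t_1)\cdots a(t_s)\Big(\frac a{\theta^{\deg a}}\Big)^yT^{\deg a}$$
has $\lfloor s/(q-1)\rfloor$ zeros of absolute value one. Its other zeros are simple and lie in $\F_q(t_1,\dots,t_s)((1/\theta))$. If $q=p$, the slope $\alpha_m$ is the sum of the $m(p-1)-s$ smallest atoms of $y$.

\subsection{A supersingular curve}

Let $A=\F_5[u,w]/(w^2-u^3-1)$. The curve is supersingular, with $g=1$ and $h=6$. Take $\psi=1$ and $j=1$, so that $N=0$. Then $F_1=\sum_{\deg I=1}[I]$ is non-zero by Theorem \ref{generic}, and its norm from $V$ to $K$ has degree at most $6$. So the Teichm\"uller characters modulo every prime of degree at least $7$ satisfy the Riemann hypothesis at every exponent.

\subsection{Ordinary abelian covers}

\begin{corollary}\label{covers}
Let $q$ be arbitrary. Let $E/K$ be an abelian extension of degree prime to $p$, unramified at $\infty$, with constant field $\F_q$. Suppose that the curve of $E$ is ordinary. Then every character $\chi$ of $G=\operatorname{Gal}(E/K)$ satisfies the Riemann hypothesis at every $y$, with the same positive slopes as the zeta function of $\F_q[\theta]$. For each $y$, the zeros of the Goss--Dedekind zeta function $\prod_\chi Z(\chi;T,y)$ generate a finite extension of $K_\infty$.
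\end{corollary}

\begin{proof}
We take each $\chi$ primitive. Its conductor $\mathfrak f_\chi$ is squarefree. By class field theory,
$$\chi(I)=\varepsilon^{\deg I}\psi(I)\prod_{\mathfrak p\mid\mathfrak f_\chi}\omega_{\xi_{\mathfrak p}}(I)^{j_{\mathfrak p}},\qquad0<j_{\mathfrak p}<q^{\deg\mathfrak p}-1,$$
where the root of unity $\varepsilon$ only rescales $T$. Let $\kappa_\chi$ consist of the atoms of all the $j_{\mathfrak p}$. Inverting $\chi$ replaces each digit by its complement to $p-1$. Hence
$$\lambda_b(\kappa_\chi)+\lambda_b(\kappa_{\chi^{-1}})=\deg\mathfrak f_\chi\quad\text{for all }b,$$
and therefore
$$\sum_\chi\deg L(\chi,T)\leq\sum_\chi\big(g+\lambda(\kappa_\chi)\big)\leq\sum_\chi\big(g+\tfrac12\deg\mathfrak f_\chi\big)=g_E-1+|G|.$$
Here $g_E$ is the genus of $E$, and the equality is the Riemann--Hurwitz formula.

The product of the $L(\chi,T)$ is the reduction modulo $p$ of the Weil zeta function of $E$ without its factors above $\infty$. As $E$ is ordinary, it has degree $g_E-1+|G|$. So both inequalities are equalities. It follows that each $\kappa_\chi$ is balanced and each $\chi$ is ordinary. We conclude by Theorem \ref{criterion} and Lemma \ref{key}, 3).
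\end{proof}

\end{document}
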